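# Condorcet Winners in Combinatorial Elections: Σ₂ᵖ-Completeness with an Optimal Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study five standard kinds of elections with exponentially many outcomes: multiple referenda, approval-based committees, rankings, spanning trees, and matchings. An outcome is a (weak) Condorcet winner if it survives a pairwise vote against every rival. Deciding whether one exists was only known to be hard at the first level of the polynomial hierarchy. We prove that it is $\Sigma_2^p$-complete in all five domains. For rankings, this answers a question of Kraiczy, Cseh, and Manlove. Moreover, for every $\varepsilon>0$, it is $\Sigma_2^p$-hard to tell an election with a Condorcet winner from one in which every outcome is defeated by a $1-\varepsilon$ fraction of all voters. This settles every fixed supermajority quota and gives an optimal inapproximability bound for the minimax rule.

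## 1 Introduction

Many collective decisions select a composite object. A town votes on a list of referenda, a society elects a board, and a jury ranks applicants. Each voter states what she would like and judges an outcome by how close it comes. The ballots are short, but the number of outcomes is exponential.

The classical stability requirement for such a decision goes back to Condorcet (1785): the outcome should not lose a pairwise vote. We call such an outcome a *Condorcet winner*, with ties allowed. Condorcet winners are also the equilibrium platforms of two parties competing for votes. They may fail to exist even for independent yes/no questions, which is known as Ostrogorski's paradox (Rae and Daudt, 1976). The usual remedies are to protect the status quo by a supermajority quota, or to choose an outcome whose worst defeat is mildest (Simpson, 1969; Kramer, 1977).

For each domain, we consider the following problem.

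> **Condorcet-Existence**
> **Input:** An election, given by its ballots.
> **Question:** Is some outcome a Condorcet winner?

The problem lies in $\Sigma_2^p$. The known lower bounds for it, and for the associated verification problem, stop at the first level of the polynomial hierarchy. This is so for committees (Darmann, 2013), rankings (van Zuylen et al., 2014), spanning trees (Darmann, 2016), referenda (Baharav et al., 2025), and matchings (Boehmer and Dierking, 2026). We close all five gaps.

**Theorem 1.1.** *Fix $\varepsilon\in(0,1/2)$. For each of unweighted referenda, committees, rankings, spanning trees, and matchings, it is $\Sigma_2^p$-hard to distinguish the following cases.*

1. *There is a Condorcet winner.*
2. *For every outcome, at least a $1-\varepsilon$ fraction of all voters strictly prefer one common alternative.*

*In particular, Condorcet-Existence is $\Sigma_2^p$-complete in each of these domains.*

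**Theorem 1.2.** *For weighted referenda, Condorcet-Existence is $\Sigma_2^p$-complete with three voters.*

Table 1 shows the resulting picture for referenda.

| Referenda | Condorcet-Existence |
|---|---|
| Weighted, two voters | trivial |
| Unweighted, odd number of voters | coNP-complete (Baharav et al., 2025) |
| Unweighted | **$\Sigma_2^p$-complete** |
| Weighted, three voters | **$\Sigma_2^p$-complete** |

*Table 1: Complexity for referenda. Bold entries are new.*

Theorem 1.1 shows that neither remedy lowers the complexity. For every fixed rational quota $q\in[1/2,1)$, it is $\Sigma_2^p$-complete to decide whether some outcome withstands all majorities larger than $q$. It is also $\Sigma_2^p$-hard to approximate the minimax score within any constant factor below 2, whereas factor 2 is trivial.

For $q>1/2$, the hardness does not depend on tied issues. Repeating all ballots a large even number of times and adding one more makes the electorate odd and barely changes any vote share.

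Theorem 1.2 is tight in two respects. With two voters, every Pareto-optimal outcome is a Condorcet winner. Without weights, a fixed number of voters allows only polynomially many utility vectors. Each can be tested by an NP query, so the problem then lies in $\mathrm{P}^{\mathrm{NP}}$.

## 2 Related Work

In unweighted referenda, a Condorcet winner must follow the majority on each issue (Laffond and Lainé, 2006). With an odd electorate, only one outcome therefore needs checking. Baharav et al. (2025) prove that this check is coNP-hard, answering a question of Constantinescu and Wattenhofer (2023). They also study the voter-specific weights used in Theorem 1.2.

Darmann (2013, 2016) proves first-level hardness for Condorcet committees and spanning trees. Boehmer and Dierking (2026) prove coNP-hardness of the existence problem when voters submit matchings. For rankings, van Zuylen et al. (2014) show that finding a successful challenger is NP-hard. Kraiczy et al. (2021) distinguish two notions of a popular ranking and ask for the complexity of deciding existence under each. Theorem 1.1 answers both questions.

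Second-level hardness is known for richer preferences, such as CP-nets (Lukasiewicz and Malizia, 2019). Winners that must win every vote strictly behave differently, because they are unique (Gilboa et al., 2025; Gilboa, 2026).

The closest work in method is by Bullinger and Gilboa (2024), who prove $\Sigma_2^p$-completeness for popular partitions in hedonic games. We take their central idea. The status quo encodes the existential assignment and the challenger encodes the universal one. The voters are arranged so that the challenger's support is cancelled unless it falsifies the formula.

In their reductions, a successful challenger wins by one vote, and agents have valuations of different magnitudes. We need near-unanimous defeats of *all* outcomes, with voters who care equally about every issue. The new ingredient is a stronger form of cancellation that survives products of elections. It also gives a gap version of their theorem for additively separable games (Corollary B.1).

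Testing an equation by two nearly opposite inequalities is familiar from the hardness of learning halfspaces (Guruswami and Raghavendra, 2009). Our reduction does not use the PCP theorem. Its probabilistic tools are four-wise independence (Joffe, 1974; Alon et al., 1986) and the Littlewood–Offord inequality (Erdős, 1945).

## 3 Preliminaries

We introduce the domains, the solution concepts, and the source problem of the reductions.

### 3.1 Combinatorial Elections

An election has a set of outcomes and a list of voters. Voter $v$ has a utility function $u_v$ determined by her ballot.

- **Referenda.** Outcomes and ballots are vectors in $\{0,1\}^m$. Utility is minus the Hamming distance to the ballot. In *weighted* referenda, each voter weights the coordinates by her own nonnegative integers, written in binary.
- **Committees.** Outcomes are the candidate sets of a given size. Utility is the number of approved members.
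- **Rankings.** Outcomes and ballots are linear orders of the candidates. Utility is minus the Kendall distance, which counts the pairs ordered differently.
- **Spanning trees and matchings.** Outcomes and ballots are spanning trees, respectively matchings, of a given graph. Utility is the number of edges shared with the ballot.

We work mostly in an auxiliary domain. A *graded election* has a set $I$ of issues and outcomes $x\in\{0,1,2\}^I$, where $x_i$ is the *level* of issue $i$. A voter is a vector $v\in\mathbb Z^I$ with utility $\langle v,x\rangle$. The election is *unweighted* if all voters lie in $\{-1,1\}^I$.

A graded election is equivalent to a referendum with two copies of each issue. Voter $v$ gives both copies of $i$ weight $|v_i|$ and approves them if and only if $v_i>0$. If $x_i$ counts the accepted copies, her utility is $\langle v,x\rangle$ plus a constant. Unweighted graded elections give unweighted referenda.

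### 3.2 Condorcet Winners

The *gain* of a challenger $y$ over an outcome $x$ is the random variable $G=u_v(y)-u_v(x)$ for a uniformly random voter $v$. We say that $x$ is

- a *Condorcet winner* if $\Pr[G>0]\le\Pr[G<0]$ for every $y$;
- *$q$-stable* if $\Pr[G>0]\le q$ for every $y$;
- *$(1-\varepsilon)$-defeated* if $\Pr[G>0]\ge1-\varepsilon$ for some $y$.

Condorcet winners are $1/2$-stable, so Theorem 1.1 with $\varepsilon<1-q$ gives the claim about quotas. The strongly and weakly popular rankings of Kraiczy et al. are the Condorcet winners and the $1/2$-stable rankings, respectively.

The *minimax score* of an election is $\min_x\max_y\big(\Pr[G>0]+\tfrac12\Pr[G=0]\big)$. It always lies in $[1/2,1]$. It equals $1/2$ in the first case of Theorem 1.1 and is at least $1-\varepsilon$ in the second.

### 3.3 Complexity Theory

The class $\Sigma_2^p$ consists of the problems of the form "$\exists x\,\forall y\,R$", with polynomially long strings $x,y$ and a polynomial-time predicate $R$. A pairwise vote can be counted in polynomial time, so all our existence problems belong to this class. For hardness, we use the following $\Sigma_2^p$-complete problem (Stockmeyer, 1977).

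> **∃∀-3-DNF**
> **Input:** A formula $\psi$ on disjoint variable sets $\mathcal X,\mathcal Y$ that is a disjunction of clauses, each a conjunction of three literals.
> **Question:** Is there an assignment $\tau$ to $\mathcal X$ under which $\psi$ is true for every assignment to $\mathcal Y$?

We write $n=|\mathcal X|$. Two cases are *$\Sigma_2^p$-hard to distinguish* if a polynomial-time reduction maps Yes-instances to the first and No-instances to the second.

## 4 Condorcet Winners in Unweighted Elections

This section gives the reduction for Theorem 1.1 and outlines both directions. The full proof is in Appendix A.

### 4.1 Setup of the Reduction

Two voters with opposite ballots cancel in every vote. If a challenger offers both a small bonus, they still cancel unless the opposed parts of their gains nearly vanish. We arrange for these parts to vanish when the challenger solves a system of equations. A small group of objectors outweighs accidental successes.

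**The equations.** There is a *choice unknown* $t_a$ for each $a\in\mathcal X$. The *proposal unknowns* are $z_\lambda$ for each literal $\lambda$ over $\mathcal X\cup\mathcal Y$, $s_c$ for each clause $c$, and two further unknowns $e$ and $w$. The equations are

$$
\begin{aligned}
t_a+z_a-z_{\neg a}&=0 &&\text{for } a\in\mathcal X, &&\text{(E1)}\\
z_a+z_{\neg a}-e&=0 &&\text{for } a\in\mathcal X\cup\mathcal Y, &&\text{(E2)}\\
z_\lambda+z_\mu+z_\nu+s_c-e-e&=0 &&\text{for each clause } c=\lambda\wedge\mu\wedge\nu, &&\text{(E3)}\\
w-e-e&=0. && &&\text{(E4)}
\end{aligned}
$$

Let $\tau$ be an assignment to $\mathcal X$. A *$\tau$-key* is an integer solution in which

- all proposal unknowns lie in $\{0,1,2\}$ and $e\ge1$;
- $t_a\le0$ if $\tau(a)$ is true, and $t_a\ge0$ if $\tau(a)$ is false.

**Lemma 4.1.** *A $\tau$-key exists if and only if some extension of $\tau$ falsifies $\psi$. Every $\tau$-key has $e=1$ and $|t_a|=1$ for all $a\in\mathcal X$.*

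*Proof.* In a key, (E4) forces $e=1$. By (E2), the literals with $z_\lambda=1$ form a truth assignment. By (E1), $t_a=-1$ if this assignment makes $a$ true, and $t_a=1$ otherwise. Hence the assignment extends $\tau$. By (E3), each clause has at most two true literals.

Conversely, take a falsifying extension. Let $z_\lambda$ be the truth value of $\lambda$, put $e=1$ and $w=2$, and determine $t_a$ and $s_c$ from (E1) and (E3). This is a $\tau$-key. ∎

**Constants.** Choose an integer $k$ with $(2/3)^k\le\varepsilon/2$, and put

$$p=\frac1{\lceil 2k/\varepsilon\rceil}\le\frac14,\qquad L=\frac{1152}{p^3}.$$

Let $M\ge4/(p^2\varepsilon)$ be an even integer and let $N=k+M$. All these numbers depend only on $\varepsilon$. The election has $N$ *blocks*, each consisting of $L$ *locks*. All locks have disjoint issue sets.

**Locks.** List each equation (E1) once and every other equation $2(nL+1)$ times. A lock has one issue for every *occurrence* of an unknown in this list, where $-e-e$ counts as two occurrences. Issues are called choice or proposal issues according to their unknown.

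Number the occurrences of a proposal unknown $z$ as $z^1,\dots,z^{\kappa(z)}$. The number $\kappa(z)$ is odd exactly when $z=z_\lambda$ for a literal $\lambda$ over $\mathcal X$. Also, $\kappa(e)\ge4nL+4$. The issue $e^1$ is the *trigger* of the lock.

We partition the issues of a lock into signed sums, called *groups*, in three ways.

- **Grouping 0.** The groups are the left-hand sides of the listed equations.
- **Grouping 1.** For every proposal unknown $z$, take $z^1-z^2,\ z^3-z^4,\dots$. If $\kappa(z)$ is odd, its last occurrence is left over. For each $a\in\mathcal X$, add the group $t_a+z_a^{\rm last}-z_{\neg a}^{\rm last}$.
- **Grouping 2.** For every proposal unknown $z$, take $z^2-z^3,\ z^4-z^5,\dots$, together with $z^{\kappa(z)}-z^1$ if $\kappa(z)$ is even. For each $a\in\mathcal X$, add the group $t_a+z_a^1-z_{\neg a}^1$.

A group that contains some $t_a$ is a *choice group*. All others are *inner groups*. We number the inner groups within each grouping.

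Call a random sign vector *good* if any four or fewer of its coordinates are independent and uniform, and it has the same distribution as its negative. The *raw ballot* of a lock is drawn as follows.

1. Independently choose a uniform grouping and two good vectors $\alpha$ and $\beta$.
2. Give the choice group of $t_a$ the multiplier $\alpha_a$, and the $j$th inner group the multiplier $\beta_j$.
3. The entry on an issue is its sign in its group times the multiplier of that group.

**Blocks.** Draw independent raw ballots for the $L$ locks of a block and call their concatenation $r$. Independently, draw a uniform index $\ell^*\in\{1,\dots,L\}$ and one of two types.

- With probability $p$, the voter is an *objector*. Her ballot is $r$ with all proposal entries set to $-1$.
- Otherwise, she is *regular*. Her ballot is $r$ with the entry on the trigger of lock $\ell^*$ set to $+1$.

**The election.** A ballot consists of $N$ independent block ballots. In particular, the type is drawn afresh in each block. We create one voter for every seed of this experiment. Appendix A shows that polynomially many equally likely seeds suffice.

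**Proposition 4.2.** *The resulting unweighted graded election has the following properties.*

1. *For a Yes-instance, some outcome in $\{0,2\}^I$ is a Condorcet winner.*
2. *For a No-instance, every outcome $x$ is $(1-\varepsilon)$-defeated by some $y$ for which $\sum_i(y_i-x_i)$ is even.*

The parity condition is needed for committees. The other four domains follow by direct embeddings.

### 4.2 Satisfiability Implies Condorcet Winner

Let $\tau$ witness a Yes-instance. Define $x^*$ in every lock as follows. All proposal issues have level 0. The issue $t_a$ has level 2 if $\tau(a)$ is true and level 0 otherwise. By Lemma 4.1, no challenger can raise a trigger and also make all groups of that lock vanish.

It would not suffice to show that $x^*$ survives within each block. A sum of independent gains can be positive for a majority even if no summand is. We therefore prove cancellation at every threshold.

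**Definition 4.3.** An integer random variable $G$ is *harmless* if $\Pr[G\ge\theta]\le\Pr[G\le-\theta]$ for every integer $\theta\ge1$.

Independent sums of harmless variables are harmless, so we can treat one block at a time. Raw ballots are symmetric, and the only advantage of a challenger is the bonus on the trigger. If few triggers are raised, few voters receive the bonus. If many are raised, many locks produce independent noise, and the bonus rarely carries a voter across a given threshold. In both cases, the objectors compensate.

### 4.3 Unsatisfiability Implies Near-Unanimous Defeat

Consider a No-instance and any outcome. Call a block *clean* if all its proposal issues have level 0.

If $k$ blocks are clean, the challenger applies a key in each of their locks. The noise vanishes, and almost every voter collects a bonus without being an objector in any of these blocks.

Otherwise, $M$ blocks each contain a raised proposal issue. The objectors make each such issue slightly unpopular. Since blocks are independent, lowering one such issue in each of them pleases almost everybody.

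## 5 Condorcet Winners with Three Weighted Voters

With weights, a single pair of opposed voters can test all equations. The proof of Theorem 1.2 is then short, and we give it in full.

### 5.1 Setup of the Reduction

We build a graded election whose issues are the unknowns of (E1)–(E4). Let $F_1,F_2,\dots$ be the left-hand sides of the equations, and put $f=\sum_{j\ge1}13^jF_j$. The three utilities are

$$u_1(x)=f(x)+x_e,\qquad u_2(x)=-f(x)+x_e,\qquad u_3(x)=-\sum_{i\text{ proposal}}x_i .$$

By Section 3.1, this is equivalent to a weighted referendum of polynomial size.

Let $d$ be the difference of two outcomes, so that $|F_j(d)|\le12$ for all $j$. If $d$ is not a solution, then considering the least $j$ with $F_j(d)\ne0$ shows that $f(d)$ is a nonzero multiple of 13. Since $|d_e|\le2$, we obtain:

$(\ast)$ If $d$ is not a solution, one of voters 1 and 2 strictly gains and the other strictly loses.

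### 5.2 Satisfiability Implies Condorcet Winner

Let $\tau$ be a witness and choose the levels of $x^*$ as in Section 4.2. Let $d=y-x^*$ for any outcome $y$. Voter 3 does not gain. If $d$ is not a solution, voters 1 and 2 cancel by $(\ast)$. If $d$ is a solution, then $d_e=0$, since otherwise $d$ would be a $\tau$-key. Voters 1 and 2 are then indifferent. Hence $x^*$ is a Condorcet winner.

### 5.3 Condorcet Winner Implies Satisfiability

Consider a No-instance and any outcome $x$. If some proposal issue has positive level, lower it by one. This change is not a solution, so by $(\ast)$ it is supported by one of the first two voters. Voter 3 supports it as well.

Otherwise, let $\tau(a)$ be true exactly when $x_{t_a}\ge1$. Lemma 4.1 provides a $\tau$-key $d$ and shows that $x+d$ is an outcome. Voters 1 and 2 both gain 1. In either case $x$ is defeated, which proves Theorem 1.2. ∎

## 6 Conclusion

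Deciding whether a Condorcet winner exists is $\Sigma_2^p$-complete in five basic combinatorial domains. The hardness persists when the only alternative is that every outcome is rejected almost unanimously.

Two questions remain. First, the degree of the polynomial bounding our electorate grows with $1/\varepsilon$. It is open whether the gap persists when $\varepsilon$ is inverse polynomial in the input size. Second, our equations rely on integral levels. It would be interesting to know whether the same gap holds in a continuous policy space with $\ell_1$ distances.

# Appendix

## A Detailed Proof of Theorem 1.1

We first check the size of the reduction. Let a lock have $m$ issues. Take a field of characteristic 2 with between $m$ and $2m$ elements. Evaluate a uniformly random polynomial of degree at most 3 at $m$ distinct points, and turn the first bit of each value into a sign. Finally, multiply all signs by one independent uniform sign. This gives a good vector from at most $2(2m)^4$ equally likely seeds, and $\alpha$ and $\beta$ can be taken as prefixes of two such vectors. For fixed $\varepsilon$, the election therefore has $O(m^{8LN})$ voters and can be written down in polynomial time.

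We use three probabilistic lemmas. All random variables have finite range.

**Lemma A.1.** *A sum of independent harmless random variables is harmless.*

*Proof.* If $G$ is harmless, then $\Pr[G\ge\theta]\le\Pr[-G\ge\theta]$ holds for every integer $\theta$. For $\theta\le0$, this follows by taking complements in the inequality for $1-\theta$. Given independent harmless $G_1$ and $G_2$, condition first on $G_2$ and then on $G_1$ to get

$$\Pr[G_1+G_2\ge\theta]\le\Pr[-G_1+G_2\ge\theta]\le\Pr[-G_1-G_2\ge\theta].$$

Induction completes the proof. ∎

**Lemma A.2.** *If $\xi$ is a vector of four-wise independent uniform signs and $c\neq0$, then $\Pr[\langle\xi,c\rangle\ne0]\ge1/3$.*

*Proof.* For $Z=\langle\xi,c\rangle$, expanding gives $\mathbb EZ^2=\|c\|_2^2$ and $\mathbb EZ^4\le3\|c\|_2^4$. By Cauchy–Schwarz, $(\mathbb EZ^2)^2\le\Pr[Z\ne0]\cdot\mathbb EZ^4$. ∎

The next lemma uses the following theorem of Erdős (1945). A sum of $H$ nonzero reals with independent uniform signs takes any given value with probability at most $\binom{H}{\lfloor H/2\rfloor}2^{-H}$. This quantity is at most $(H+1)^{-1/2}$.

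**Lemma A.3.** *Let $(A_\ell,Z_\ell)$ be independent pairs, each with the same distribution as $(A_\ell,-Z_\ell)$. Suppose that $\Pr[Z_\ell\ne0]\ge1/9$ for at least $h\ge1$ indices. Then $\sum_\ell(A_\ell+Z_\ell)$ takes any given value with probability at most $3/\sqrt h$.*

*Proof.* Condition on all $A_\ell$ and $|Z_\ell|$, and let $H$ count the nonzero $Z_\ell$. Their signs are independent and uniform, so the conditional probability is at most $(H+1)^{-1/2}$. The variable $H$ stochastically dominates a binomial variable with parameters $h$ and $1/9$. Therefore

$$\mathbb E\frac1{H+1}\le\frac{9\,\big(1-(8/9)^{h+1}\big)}{h+1}\le\frac9h.$$

Jensen's inequality gives the claim. ∎

Now consider one lock, its raw ballot $r$, and an integer vector $d$ on its issues. The *value* of a group is its signed sum evaluated at $d$. Then $\langle r,d\rangle$ is the sum, over the chosen grouping, of multiplier times value. Write

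$$\langle r,d\rangle=C+D,$$

where $C$ collects the choice groups and $D$ the inner groups. The *lift* of a solution of (E1)–(E4) is the vector that assigns to each issue the value of its unknown.

**Lemma A.4.** *The following hold, where groups range over all three groupings.*

1. *The ballots $r$ and $-r$ have the same distribution, and the entry of $r$ on $t_a$ is $\alpha_a$.*
2. *If all inner groups have value 0, then $d$ is constant on the occurrences of each unknown.*
3. *If some inner group has nonzero value, then $\Pr[D\ne0]\ge1/9$.*
4. *If $d$ is the lift of a solution, then $\langle r,d\rangle=0$ always. Otherwise, $\Pr[\langle r,d\rangle\ne0]\ge1/9$.*

*Proof.* Negating $\alpha$ and $\beta$ negates $r$, and $t_a$ has sign $+$ in every grouping. This proves (1).

Groupings 1 and 2 together contain every difference $z^j-z^{j+1}$, which proves (2).

For (3), the relevant grouping is chosen with probability $1/3$, and we apply Lemma A.2 to $\beta$.

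For (4), every group vanishes at the lift of a solution. Conversely, if every group vanishes, then (2) and Grouping 0 show that $d$ is such a lift. If some group does not vanish, we argue as in (3) with the four-wise independent vector $(\alpha,\beta)$. ∎

### A.1 Satisfiability Implies Condorcet Winner

Let $\tau$ be a witness and let $x^*$ be the outcome from Section 4.2.

**Lemma A.5.** *For every outcome $y$, the contribution of each block to the gain of $y$ over $x^*$ is harmless.*

*Proof.* Let $d$ be the restriction of $y-x^*$ to the block, and let $G$ be the contribution of the block. All proposal entries of $d$ lie in $\{0,1,2\}$. Let $r$ be the raw ballot of the block and $j$ the trigger of lock $\ell^*$. Define

$$\sigma=\sum_{i\text{ proposal}}d_i,\qquad T=\sum_{i\text{ choice}}r_id_i,\qquad S=\langle r,d\rangle,\qquad B=(1-r_j)\,d_j .$$

An objector gains $T-\sigma$ and a regular voter gains $S+B$. Both $S$ and $T$ are symmetric about 0. Moreover,

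$$|T|\le2nL,\qquad 0\le B\le4,\qquad T-\sigma\le S\le S+B\le T+\sigma. \tag{1}$$

The last chain holds because both the raw and the regular ballot have entries $\pm1$.

Fix an integer $\theta\ge1$ and put

$$J=[\theta-\sigma,\ \theta+\sigma),\qquad W=\Pr[T\in J]=\Pr[-T\in J].$$

For objectors, the symmetry of $T$ gives

$$\Pr[T-\sigma\ge\theta]-\Pr[T-\sigma\le-\theta]=\Pr[T\ge\theta+\sigma]-\Pr[T\ge\theta-\sigma]=-W .$$

For regular voters, define the events that the bonus crosses a threshold:

$$E^+=\{S<\theta\le S+B\},\qquad E^-=\{S\le-\theta<S+B\}.$$

The symmetry of $S$ gives

$$\Pr[S+B\ge\theta]-\Pr[S+B\le-\theta]=\Pr[E^+]+\Pr[E^-].$$

Combining the two types,

$$\Pr[G\ge\theta]-\Pr[G\le-\theta]=(1-p)\big(\Pr[E^+]+\Pr[E^-]\big)-pW.$$

It therefore suffices to prove

$$\Pr[E^+]\le pW/2\qquad\text{and}\qquad\Pr[E^-]\le pW/2. \tag{2}$$

From (1), we have the implications

$$
\begin{aligned}
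E^+&\ \Longrightarrow\ T\in J\ \text{ and }\ S\in\{\theta-4,\dots,\theta-1\},\\
E^-&\ \Longrightarrow\ -T\in J\ \text{ and }\ S\in\{-\theta-3,\dots,-\theta\}.
\end{aligned}\tag{3}
$$

Call a lock *triggered* if $d$ is positive on its trigger. Let $h$ be the number of triggered locks in the block. By the choice of $L$,

$$h>pL/2\quad\Longrightarrow\quad 12/\sqrt h\le p/2. \tag{4}$$

Write $S=\sum_\ell(C_\ell+D_\ell)$, with one summand per lock. We distinguish three cases.

*Case 1: $h\le pL/2$.* Each of $E^+$ and $E^-$ requires $B>0$, and hence that lock $\ell^*$ is triggered. This has probability $h/L\le p/2$ and is independent of $T$. Together with (3), this proves (2).

*Case 2: $h>pL/2$, and every triggered lock has an inner group of nonzero value.* Condition on the vectors $\alpha$ of all locks. This fixes $T$ by Lemma A.4(1), and the pairs $(C_\ell,D_\ell)$ remain independent. Negating the vector $\beta$ of lock $\ell$ fixes $C_\ell$ and negates $D_\ell$. Since $D_\ell$ does not depend on $\alpha$, Lemma A.4(3) still gives $\Pr[D_\ell\ne0]\ge1/9$ for every triggered lock.

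By Lemma A.3 and (4), the conditional probability that $S$ lies in a given set of four values is at most $p/2$. Averaging over the vectors $\alpha$ with $T\in J$, respectively $-T\in J$, and using (3) proves (2).

*Case 3: $h>pL/2$, and in some triggered lock all inner groups have value 0.* Fix such a lock $\ell$. By Lemma A.4(2), $d$ is positive on all occurrences of $e$ in this lock, and there are at least $4nL+4$ of them. None belongs to a choice group, and $D_\ell=0$ always. Hence, for every raw ballot,

$$|S|\le\|d\|_1-(4nL+4)\le\sigma-2nL-4 .$$

If both $E^+$ and $E^-$ are empty, then (2) holds. Otherwise, (3) gives $\theta\le|S|+4$ for some raw ballot, so $\theta-\sigma\le-2nL$. We also have $\theta+\sigma>2nL$, because $\sigma\ge4nL+4$. Thus $J$ contains every possible value of $T$, and $W=1$.

In a triggered lock, $d$ cannot be the lift of a solution. By the definition of $x^*$, that solution would be a $\tau$-key, contrary to Lemma 4.1. Lemma A.4(4) therefore gives $\Pr[C_\ell+D_\ell\ne0]\ge1/9$ for all $h$ triggered locks. Apply Lemma A.3 with $A_\ell=0$ and $Z_\ell=C_\ell+D_\ell$. By (3) and (4), each of $E^+$ and $E^-$ has probability at most $p/2=pW/2$. ∎

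The contributions of different blocks are independent. By Lemmas A.1 and A.5, the total gain of every challenger is harmless. Taking $\theta=1$ shows that $x^*$ is a Condorcet winner. This proves Proposition 4.2(1).

### A.2 Unsatisfiability Implies Near-Unanimous Defeat

Consider a No-instance and an outcome $x$. Since $N=k+M$, at least $k$ blocks are clean or at least $M$ blocks are not. The next two lemmas therefore prove Proposition 4.2(2).

**Lemma A.6.** *If at least $k$ blocks are clean, then $x$ is $(1-\varepsilon)$-defeated by some $y$ with $\sum_i(y_i-x_i)$ even.*

*Proof.* Fix $k$ clean blocks and consider any lock in them. Let $\tau(a)$ be true exactly when $t_a$ has level at least 1 in this lock. By Lemma 4.1, there is a $\tau$-key. Add its lift to $x$. Proposal levels rise from 0 to at most 2. A choice level either falls by one from a positive value or rises from 0 to 1. Doing this in every lock of the $k$ blocks therefore yields an outcome $y$.

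By Lemma A.4(4), every raw ballot is orthogonal to $y-x$. Raw ballots have entries $\pm1$, so $\sum_i(y_i-x_i)$ is even.

In each chosen block, a regular voter gains $1-r_j$, where $j$ is the trigger of lock $\ell^*$. This is 0 or 2 with equal probability. So a voter is regular and gains 2 in that block with probability $(1-p)/2\ge1/3$. Her total gain is positive if this happens in at least one chosen block and she is an objector in none of them. By independence, this fails with probability at most $(2/3)^k+kp\le\varepsilon$. ∎

**Lemma A.7.** *If at least $M$ blocks are not clean, then $x$ is $(1-\varepsilon)$-defeated by some $y$ with $\sum_i(y_i-x_i)$ even.*

*Proof.* In each of $M$ such blocks, lower one positive proposal level by one. The total change is $-M$, which is even.

For a regular voter, the expected entry on a proposal issue is $1/L$ if the issue is a trigger and 0 otherwise. Every proposal issue $i$ therefore satisfies

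$$\mathbb Ev_i\le-p+1/L\le-p/2.$$

The gain $G$ is thus a sum of $M$ independent $\pm1$ variables, each with mean at least $p/2$. By Chebyshev's inequality,

$$\Pr[G\le0]\le\frac{M}{(pM/2)^2}\le\varepsilon .\qquad∎$$

### A.3 Transfer to the Five Domains

**Referenda.** The claim follows from Proposition 4.2 and the equivalence in Section 3.1.

**Committees.** Start from the graded election. Create candidates $i^+$ and $i^-$ for each $i\in I$, and set the committee size to $|I|$. Voter $v$ approves $i^+$ if $v_i=1$ and approves $i^-$ if $v_i=-1$. Associate with a committee $K$ the graded outcome given by

$$x_i=1+\mathbf 1[i^+\in K]-\mathbf 1[i^-\in K].$$

The utility of $v$ for $K$ is $\frac12\big(|I|+\langle v,x\rangle-\sum_iv_i\big)$. So voters compare committees exactly as they compare the associated outcomes.

The associated outcomes are precisely those with an even sum of levels. Indeed, $\sum_ix_i$ is twice the number of candidates $i^+$ in $K$. Conversely, an even sum means that an even number of issues have level 1. Select both candidates for half of these and neither for the other half. Then select $i^+$ for level 2 and $i^-$ for level 0.

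The winner in Proposition 4.2(1) has an even sum, and the challengers in Proposition 4.2(2) preserve parity. Both properties therefore carry over.

For the remaining domains, we start from the referendum and number its issues $1,\dots,m$.

**Lemma A.8.** *Let $\varphi$ map the outcomes of a referendum to outcomes of another election with the same voters. Suppose that*

1. *$\varphi$ preserves each voter's utility up to an additive constant, and*
2. *for every outcome $\pi$ of the second election, there is some $b$ such that all voters weakly prefer $\varphi(b)$ to $\pi$.*

*Then each of the two cases of Theorem 1.1 passes from the referendum to the second election.*

*Proof.* Let $b^*$ be a Condorcet winner. If $\pi$ won a vote against $\varphi(b^*)$, so would the outcome $\varphi(b)$ from (2). By (1), $b$ would then beat $b^*$, a contradiction.

For the second case, given $\pi$, choose $b$ as in (2) and let $b'$ be an outcome that $(1-\varepsilon)$-defeats $b$. Every voter who prefers $b'$ to $b$ also prefers $\varphi(b')$ to $\pi$. ∎

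In each construction below, a voter with referendum ballot $b$ submits $\varphi(b)$.

**Rankings.** Create candidates $j^0,j^1$ for each issue $j$. The ranking $\varphi(b)$ lists these pairs in the order $1,\dots,m$, with $j^{b_j}$ first within pair $j$. Kendall distances between such rankings equal Hamming distances, which gives (1). Given any ranking $\pi$, let $b$ record its order within each pair. Every disagreement of $\varphi(b)$ with a ballot is also a disagreement of $\pi$ with that ballot, which gives (2). This last observation appears in Kraiczy et al. (2021).

**Spanning trees.** Take $m$ triangles that share one vertex and are otherwise disjoint. Triangle $j$ has edges $j^0,j^1,j^*$. A spanning tree consists of two edges from each triangle. Let $\varphi(b)$ use $j^*$ and $j^{b_j}$. Its overlap with a ballot is $2m$ minus the Hamming distance, which gives (1). The pair $\{j^0,j^1\}$ contributes exactly 1 to every voter, while $\{j^0,j^*\}$ contributes at least 1. This gives (2).

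**Matchings.** Take $m$ disjoint paths, where path $j$ has two edges $j^0,j^1$. Let $\varphi(b)=\{j^{b_j}:1\le j\le m\}$. Its overlap with a ballot is $m$ minus the Hamming distance, and every matching is contained in some $\varphi(b)$. Both conditions hold.

This completes the proof of Theorem 1.1. ∎

## B Two Further Consequences

In an additively separable hedonic game, the outcomes are the partitions of the agents. An agent's utility is the sum of her values for the other members of her coalition. Condorcet winners are called *popular* in this setting.

**Corollary B.1.** *For every $\varepsilon\in(0,1/2)$, it is $\Sigma_2^p$-hard to distinguish additively separable hedonic games with a popular partition from those in which every partition is $(1-\varepsilon)$-defeated.*

*Proof.* Take a referendum with $m$ issues from Theorem 1.1, with parameter $\varepsilon/2$. Replicate all voters equally until there are at least $2m/\varepsilon$ of them. The agents are the voters and the issues. Issues value everybody at 0. A voter values other voters at $m$, approved issues at 1, and the remaining issues at $-1$.

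Let $\varphi(b)$ put all voters and the accepted issues in one coalition, with the other issues in singletons. Condition (1) of Lemma A.8 holds for the voters. A partition that keeps all voters together gives them the same utilities as some $\varphi(b)$. In any other partition, each voter is separated from another voter, and so weakly prefers $\varphi(0)$. Thus condition (2) holds as well.

The issue agents are always indifferent and form at most an $\varepsilon/2$ fraction of the agents. The claim follows because $(1-\varepsilon/2)^2\ge1-\varepsilon$. ∎

The construction also gives a gap version of the theorem of Baharav et al. (2025).

**Corollary B.2.** *For every $\varepsilon\in(0,1/2)$, it is coNP-hard to distinguish the following cases for unweighted referenda with an odd number of voters: the outcome $0$ strictly wins against every other outcome, or every outcome is $(1-\varepsilon)$-defeated.*

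*Proof.* Apply the reduction with $\mathcal X=\emptyset$ and parameter $\varepsilon/2$. The source problem is now 3-DNF tautology, and $x^*=0$. Replicate all voters equally so that their number is even and at least $2/\varepsilon$, and add one voter who rejects every issue. In a Yes-instance, this voter breaks every tie in favor of $0$. In a No-instance, every outcome remains $(1-\varepsilon)$-defeated. ∎
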